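\documentclass{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\red}{\mathrm{red}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Weak containment without amenability]{Weak containment without amenability, from the marriage theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Willett's theorem that the maximal and reduced $C^*$-algebras of a non-amenable \'{e}tale groupoid can coincide. The original proof quotes property FD for the free group, a theorem of Lubotzky and Shalom that rests on ergodic theory. We replace it by one application of Hall's marriage theorem to a finite set of unitary matrices.
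\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Hulanicki \cite{Hul}, amenability of a locally compact group is equivalent to \emph{weak containment}, meaning equality of its maximal and reduced $C^*$-algebras. Both conditions also make sense for a locally compact, Hausdorff, \'{e}tale groupoid $G$; see \cite{ADR} or \cite[Section 5.6]{BO} for background. In this setting topological amenability still implies $C^*_{\max}(G)=C^*_\red(G)$ \cite[Corollary 5.6.17]{BO}. Willett showed that the converse fails, and the purpose of this note is to give a simpler proof of his result.

\begin{theorem}[{Willett \cite[Theorem 1.2]{Wil}}]\label{main}
There is a second countable, locally compact, Hausdorff, \'{e}tale groupoid $G$ with compact unit space such that $C^*_{\max}(G)=C^*_\red(G)$, although $G$ is not topologically amenable.
\end{theorem}

We use the same groupoid as Willett. It is a bundle of finite groups converging to the free group $F_2$, of a type introduced by Higson, Lafforgue and Skandalis \cite[Section 2]{HLS}. Willett compares two exact sequences of $C^*$-algebras to reduce the theorem to \emph{property FD} for $F_2$, which says that representations with finite image determine the maximal norm on $\C[F_2]$. He then quotes this property from Lubotzky and Shalom \cite[Theorem 2.2]{LS}. The later examples in \cite{AFS} and \cite{QSWZ} depend on the same input.

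Property FD is where the difficulty lies. The proofs of it that we know (see \cite{LS}, \cite[Theorem 15.E.14]{BH} and \cite{Kec}) use the Gaussian construction to embed a representation in the Koopman representation of a probability measure preserving action, and then approximate measure preserving transformations by finite permutations. As noted in \cite[Section 5]{FFW}, the first of these proofs has a small gap.

Here we prove what is needed directly, without any measure theory. Take an $\epsilon$-separated set $X$ of unitary matrices with as many elements as possible. By the marriage theorem, multiplication by any unitary is within $\epsilon$ of a permutation of $X$. So a finite-dimensional representation of $F_2$ gives an action of $F_2$ on $X$, and the function $x\mapsto x^*$ nearly embeds the representation in a multiple of $\ell^2(X)$. On the groupoid side, Schur's lemma takes the place of the exact sequences. Apart from Hall's theorem and the non-amenability of $F_2$, we use only the first facts about representations of finite groups and $C^*$-algebras.

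The individual tools are old. The passage to finite dimensions (Lemma \ref{findim}) is a standard variant of an argument of Choi \cite{Choi}; compare \cite{EL}. The matching argument (Lemma \ref{match}) comes from the combinatorial construction of Haar measure, which goes back to Maak \cite{Maak}; see \cite[Chapter 1]{MS}. Schneider and Thom \cite{ST} use matchings to perturb translations on amenable topological groups, and obtain finite permutation groups in the compact case. Lubotzky and Shalom already use freeness to approximate one generator at a time by a permutation. Our contribution is the way these ideas are combined in Lemma \ref{free}, which we have not seen elsewhere.

Section \ref{results} contains the whole proof. Section \ref{comments} comments on its scope and extracts an explicit estimate from it.

\section{Main result}\label{results}

We start with the groupoids of \cite{HLS}. Write $\Nbar=\N\cup\{\infty\}$ for the one-point compactification of $\N=\{1,2,\dots\}$.

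\begin{definition}\label{hls}
Let $\Gamma$ be a countable group, and let $K_1\supseteq K_2\supseteq\cdots$ be normal subgroups of finite index with trivial intersection. Put $K_\infty=\{e\}$ and $\Gamma_n=\Gamma/K_n$ for $n\in\Nbar$. The associated \emph{HLS groupoid} is the bundle of groups
$$
G=\bigsqcup_{n\in\Nbar}\{n\}\times\Gamma_n,
$$
with the operations performed in each fibre. It is covered by the sets
$$
B_g=\{(n,gK_n) : n\in\Nbar\},\qquad g\in\Gamma.
$$
We identify each $B_g$ with $\Nbar$ by the first coordinate, and call a subset of $G$ open if it meets every $B_g$ in an open set.
\end{definition}

For $g\neq h$, the intersection $B_g\cap B_h$ is finite and lies over $\N$. Hence each $B_g$ is a closed and open copy of $\Nbar$ in $G$, and so $G$ is second countable, locally compact and Hausdorff. Since $B_gB_h=B_{gh}$ and $B_g^{-1}=B_{g^{-1}}$, the operations are continuous. Thus $G$ is an \'{e}tale groupoid with compact unit space $B_e$.

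We first deal with amenability, using the same formulation as \cite[Definition 2.3]{Wil}.

\begin{definition}\label{amendef}
An \'{e}tale groupoid $G$ is \emph{topologically amenable} if, given a compact set $C\subseteq G$ and $\epsilon>0$, some continuous compactly supported $\eta:G\to[0,1]$ satisfies
$$
\Big|1-\sum_{s(\beta)=r(\gamma)}\eta(\beta)\Big|<\epsilon
\quad\text{and}\quad
\sum_{s(\beta)=r(\gamma)}|\eta(\beta\gamma)-\eta(\beta)|<\epsilon
\qquad(\gamma\in C).
$$
For a discrete group this is Reiter's condition, which is equivalent to amenability.
\end{definition}

\begin{lemma}\label{amen}
If the HLS groupoid $G$ is topologically amenable, then $\Gamma$ is amenable.
\end{lemma}

\begin{proof}
Given a finite set $E\subseteq\Gamma$ and $\epsilon>0$, choose $\eta$ for $C=\{\infty\}\times E$. The fibre over $\infty$ is closed and discrete, so $\eta(\infty,\cdot)$ is finitely supported. The two inequalities are then Reiter's condition for this function on $\Gamma$.
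\end{proof}

Next we turn to the $C^*$-algebras.

\begin{definition}
For an HLS groupoid $G$, the space $C_c(G)$ is a $*$-algebra under the convolution and involution of the groups $\Gamma_n$, applied fibre by fibre. For $f\in C_c(G)$ and $n\in\Nbar$, let $\rho_n(f)$ be left convolution by $f(n,\cdot)$ on $\ell^2(\Gamma_n)$. The algebras $C^*_\red(G)$ and $C^*_{\max}(G)$ are the completions of $C_c(G)$ in the norms
$$
\|f\|_\red=\sup_{n\in\Nbar}\|\rho_n(f)\|,\qquad \|f\|_{\max}=\sup_\rho\|\rho(f)\|,
$$
where $\rho$ runs over all $*$-representations of $C_c(G)$ on Hilbert spaces.
\end{definition}

Representations of groups will be unitary, and are extended linearly to the group algebra. Let $\lambda_n$ be the representation of $\Gamma$ on $\ell^2(\Gamma/K_n)$ by left translation. Every irreducible representation of a finite group occurs in the regular one. So for finite $n$, and any representation $\sigma$ of $\Gamma$ that is trivial on $K_n$,
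\begin{equation}\label{finite}
\|\sigma(a)\|\leq\|\lambda_n(a)\|\qquad(a\in\C[\Gamma]).
\end{equation}
The following is the half of Willett's criterion \cite[Lemma 2.7]{Wil} that we need, with a shorter proof.

\begin{lemma}\label{maxred}
Let $G$ be the HLS groupoid of $\Gamma$ and $(K_n)$. Suppose that
\begin{equation}\label{fd}
\|\tau(a)\|\leq\liminf_{n\to\infty}\|\lambda_n(a)\|
\end{equation}
for every representation $\tau$ of $\Gamma$ and every $a\in\C[\Gamma]$. Then $C^*_{\max}(G)=C^*_\red(G)$.
\end{lemma}

\begin{proof}
Let $b_g$ be the indicator function of $B_g$. Then $g\mapsto b_g$ is a homomorphism into the unitary group of $C_c(G)$, and the functions supported in $B_e$ form a central unital copy of $C(\Nbar)$. The support of any $f\in C_c(G)$ is covered by finitely many of the closed and open sets $B_g$, so $f$ is a finite sum $\sum_g\phi_gb_g$ with $\phi_g\in C(\Nbar)$. Put
$$
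a_n=\sum_g\phi_g(n)g\in\C[\Gamma],\qquad\text{so that}\qquad\rho_n(f)=\lambda_n(a_n).
$$

It suffices to show that $\|\rho(f)\|\leq\|f\|_\red$ for each irreducible representation $\rho$ of $C^*_{\max}(G)$. By Schur's lemma, $C(\Nbar)$ acts by scalars, that is, by evaluation at some $m\in\Nbar$. Hence $\rho(f)=\tau(a_m)$, where $\tau$ is the representation $g\mapsto\rho(b_g)$ of $\Gamma$.

If $m$ is finite, let $p\in C(\Nbar)$ be the indicator function of $\{m\}$. Then $\rho(p)=1$, and $pb_g=p$ for $g\in K_m$. So $\tau$ is trivial on $K_m$, and \eqref{finite} gives $\|\tau(a_m)\|\leq\|\lambda_m(a_m)\|\leq\|f\|_\red$.

If $m=\infty$, note that $\|\lambda_n(a_n-a_\infty)\|\leq\sum_g|\phi_g(n)-\phi_g(\infty)|\to0$. Then \eqref{fd} gives $\|\tau(a_\infty)\|\leq\liminf_n\|\lambda_n(a_n)\|\leq\|f\|_\red$.
\end{proof}

It remains to verify \eqref{fd} for the free group $F_2$ and suitable subgroups $K_n$. Fix a free basis $T$ of $F_2$, and write $|g|$ for the word length of $g$. We need two preparatory lemmas.

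\begin{lemma}\label{findim}
Let $\tau$ be a representation of $F_2$ on $H$, let $v\in H$ and $R\in\N$, and let $V$ be the span of $\{\tau(g)v:|g|\leq R\}$. There is a representation $\tau'$ of $F_2$ on $V$ such that $\tau'(g)v=\tau(g)v$ whenever $|g|\leq R$.
\end{lemma}

\begin{proof}
For $t\in T$, the operator $\tau(t)$ maps $V\cap\tau(t)^{-1}V$ isometrically into $V$. As $V$ is finite-dimensional, this isometry extends to a unitary $\tau'(t)$ on $V$, and these two unitaries define $\tau'$. For each $t\in T\cup T^{-1}$ we then have $\tau'(t)w=\tau(t)w$ whenever $w$ and $\tau(t)w$ both lie in $V$. The claim follows by induction on $|g|$.
\end{proof}

We use the marriage theorem \cite{Hall} in the following form. Suppose that a subset $N(x)$ of a finite set $X$ is given for each $x\in X$, and that $N(A):=\bigcup_{x\in A}N(x)$ has at least $|A|$ elements for every $A\subseteq X$. Then some permutation $\theta$ of $X$ satisfies $\theta(x)\in N(x)$ for all $x$.

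\begin{lemma}\label{match}
Let $U(V)$ be the unitary group of a finite-dimensional Hilbert space, and let $\epsilon>0$. There is a non-empty finite set $X\subseteq U(V)$ such that for each $u\in U(V)$, some permutation $\theta$ of $X$ satisfies $\|\theta(x)-ux\|<\epsilon$ for all $x\in X$.
\end{lemma}

\begin{proof}
Call a subset of $U(V)$ \emph{separated} if its distinct points are at least $\epsilon$ apart in operator norm. By compactness there is a finite bound on the size of such sets. Let $X$ be one of the largest size, and put $N(x)=\{y\in X:\|y-ux\|<\epsilon\}$.

For $A\subseteq X$, the sets $uA$ and $X\setminus N(A)$ are separated, and every point of the first is at least $\epsilon$ from every point of the second. Their union is therefore a separated set with $|A|+|X|-|N(A)|$ elements. The choice of $X$ forces $|A|\leq|N(A)|$, so the marriage theorem applies.
\end{proof}

\begin{lemma}\label{free}
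Let $K_n$ be the intersection of all normal subgroups of $F_2$ of index at most $n$. Then \eqref{fd} holds for every representation $\tau$ of $F_2$ and every $a\in\C[F_2]$, and the $K_n$ are decreasing normal subgroups of finite index with trivial intersection.
\end{lemma}

\begin{proof}
The $K_n$ are clearly normal and decreasing. They have finite index because $F_2$ has only finitely many homomorphisms to each finite group.

Write $a=\sum_gc_gg$. By Lemma \ref{findim}, each vector $\tau(a)v$ equals $\tau'(a)v$ for some finite-dimensional representation $\tau'$. So in proving \eqref{fd} we may assume that $\tau$ acts on a finite-dimensional space $V$.

Fix $\epsilon>0$ and take $X\subseteq U(V)$ as in Lemma \ref{match}. For each $t\in T$, choose a permutation $x\mapsto t\cdot x$ of $X$ with $\|t\cdot x-\tau(t)x\|<\epsilon$ for all $x$. Since $F_2$ is free, this defines an action of $F_2$ on $X$. Substituting $t^{-1}\cdot x$ for $x$ and multiplying by $\tau(t)^{-1}$ gives the same estimate for $t^{-1}$. The triangle inequality and induction on $|g|$ now give
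\begin{equation}\label{shadow}
\|g\cdot x-\tau(g)x\|\leq\epsilon|g|\qquad(g\in F_2,\ x\in X).
\end{equation}

Give $\ell^2(X,V)$ the norm $\|\xi\|^2=|X|^{-1}\sum_x\|\xi(x)\|^2$. Define a representation $\sigma$ of $F_2$ on this space, and a map $J:V\to\ell^2(X,V)$, by
$$
(\sigma(g)\xi)(x)=\xi(g^{-1}\cdot x),\qquad (Jv)(x)=x^*v.
$$
As each $x$ is unitary, $J$ is an isometry. Moreover,
$$
\big(\sigma(g)Jv-J\tau(g)v\big)(x)=\big(g^{-1}\cdot x-\tau(g^{-1})x\big)^*v,
$$
so $\|\sigma(g)J-J\tau(g)\|\leq\epsilon|g|$ by \eqref{shadow}. The representation $\sigma$ factors through the symmetric group of $X$, so it is trivial on $K_n$ for all $n\geq|X|!$. For these $n$, inequality \eqref{finite} yields
\begin{equation}\label{estimate}
\|\tau(a)\|=\|J\tau(a)\|\leq\|\sigma(a)\|+\epsilon\sum_g|c_g||g|\leq\|\lambda_n(a)\|+\epsilon\sum_g|c_g||g|.
\end{equation}
Letting $n\to\infty$ and then $\epsilon\to0$ proves \eqref{fd}.

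Finally, if $g$ lies in every $K_n$, then \eqref{fd} applied to $a=g-e$ and the regular representation of $F_2$ shows that $g=e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be the HLS groupoid of $F_2$ and the subgroups in Lemma \ref{free}. It has the required topological properties by the discussion after Definition \ref{hls}. Lemmas \ref{maxred} and \ref{free} give $C^*_{\max}(G)=C^*_\red(G)$. Since $F_2$ is not amenable \cite[Section 2.6]{BO}, Lemma \ref{amen} shows that $G$ is not topologically amenable.
\end{proof}

\section{Concluding remarks}\label{comments}

\begin{remark}
Lemma \ref{free} is a new route to property FD for $F_2$, so it also supplies the input for the principal groupoids of Alekseev and Finn-Sell \cite{AFS}. For HLS groupoids this property cannot be bypassed, since weak containment implies it \cite[Lemma 2.7]{Wil}.
\end{remark}

\begin{remark}
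Freeness enters the proof of \eqref{fd} twice, each time to extend a choice made on generators: once for the unitaries in Lemma \ref{findim}, and once for the permutations in Lemma \ref{free}. The argument works unchanged for any free group of finite rank. It also allows any decreasing sequence $(K_n)$ of finite index normal subgroups that is eventually contained in each normal subgroup of finite index.
\end{remark}

\begin{remark}
The proof is effective. Suppose that $a=\sum_g c_gg$ is supported on words of length at most $R$. The space $V$ in Lemma \ref{findim} has dimension at most $d=2\cdot3^R-1$. Comparing volumes of balls in the space of operators on $V$ shows that the set $X$ in Lemma \ref{match} has at most $M=\lfloor(1+2/\epsilon)^{2d^2}\rfloor$ elements. This bound does not depend on the representation, so \eqref{estimate} gives
$$
\|\lambda_n(a)\|\leq\|a\|_{C^*_{\max}(F_2)}\leq\|\lambda_n(a)\|+\epsilon R\sum_g|c_g|
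\qquad\text{for all finite } n\geq M!.
$$
\end{remark}

\end{document}
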